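# Stable breathers in arbitrarily long shaken pendulum chains, with and without single-pendulum bistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the computations of Xu *et al.* (Phys. Rev. E **90**, 042921 (2014)), we study a damped chain of pendulums whose pivots are shaken horizontally. Near the fundamental and period-3 resonances, for weak damping and at fixed coupling of arbitrary strength, we prove that exact period-1 and mixed-frequency period-3 breathers exist. One coupling value is excluded for period 3. Every sufficiently long chain with free ends carries an exponentially stable edge breather, with bounds on basin and decay rate that do not depend on the length. Every sufficiently long ring, and the infinite chain, carries a nonlinearly stable bulk breather. The breathers persist down to $2\sqrt2/\pi$ times the forcing threshold of one pendulum. They therefore occur where an isolated pendulum is monostable or, in the subharmonic case, has no period-3 oscillation at all.

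## I. Introduction

Discrete breathers in a horizontally shaken pendulum chain were observed by Cuevas *et al.* [1]. Xu, Alexander, Sidhu and Kevrekidis [2] related them numerically to the motions of one pendulum. They also found mixed-frequency breathers, whose core swings at one third of the frequency of the tails. Their computations suggested two restrictions. Breathers appeared only where one pendulum is bistable. The mixed-frequency states had stability windows for 41 pendulums, but none for 101. Palmero *et al.* [3] later observed mixed-frequency and edge breathers experimentally, and computed stable examples with 19 and 41 pendulums at weaker coupling.

The standard route to provably stable breathers is continuation from zero coupling [4,5], which requires coexisting states of one oscillator. Other existence results concern driven lattices [6] and small amplitudes in Hamiltonian lattices [7]. At the fundamental resonance the formal envelope equation is the damped driven nonlinear Schrödinger (NLS), or Lugiato–Lefever, equation. Its solitons are known to extend past the fold of its uniform states [8,9], and Bengel [10] proved their stability for weak damping. Our period-1 threshold is the one found in those works. The approximation theorems for such envelope equations [11,12] cover finite times, so they yield neither exact breathers nor their stability.

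Here we prove existence and nonlinear stability for the full chain, and show that neither restriction is a general property of the model. There are two obstacles. Short waves, which the envelope equation does not describe, can resonate with the breather (compare [13]). We control them by an estimate uniform in the chain length. Also, the lattice pinning of a wide breather is too weak to appear in the envelope expansion. We avoid computing it by combining lattice symmetry with an ordering argument of the kind used for monotone maps [14].

Section II fixes the model and the parameter regime. Section III treats one pendulum. Section IV states and proves the main result, Theorem 2. Section V summarizes and lists what remains open.

## II. Model

We use the dimensionless equations of [2],

$$\ddot\theta+(\gamma_1+\gamma_2L)\dot\theta+cL\theta+\sin\theta+f\omega^2\cos(\omega t)\cos\theta=0, \tag{1}$$

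where $(L\theta)_n=2\theta_n-\theta_{n+1}-\theta_{n-1}$. A *free chain* has sites $1,\dots,N$, with $\theta_0=\theta_1$ and $\theta_{N+1}=\theta_N$. A *ring* has $M$ sites, and $M=\infty$ denotes the infinite chain.

Let $q\in\{1,3\}$ be the ratio of the response period to the driving period. Set

$$\omega=q\nu,\quad \nu^2=1-\varepsilon^2,\quad \gamma_1=\eta\varepsilon^2,\quad\gamma_2=\rho\gamma_1,\quad f=rf_q, \tag{2}$$

$$f_1=\frac{2\sqrt2\,\varepsilon\gamma_1}{\omega^2},\qquad f_3=\frac{16\sqrt2\,\gamma_1}{9\varepsilon\omega^2}.$$

The $f_q$ are the leading-order thresholds for resonant oscillation of one pendulum, as given by classical averaging [15]. We fix $c>0$, $\rho\ge0$ and $r>0$. We then take $\eta>0$ small, and finally $\varepsilon>0$ small. The values $c=0.799$ and $\rho=0.24$ of [2] are allowed.

Write

$$h=\varepsilon/\sqrt c,\quad \tau=\varepsilon^2t/2,\quad \Omega=(1+cL)^{1/2},\quad \Gamma=\gamma_1+\gamma_2L,\quad \mu=2^{(q-2)/2}r.$$

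Then $F=f\omega^2$ equals $4\varepsilon^3\eta\mu$ for $q=1$, and $\frac{16}9\varepsilon\eta\mu$ for $q=3$.

On the lattice, $\|\cdot\|$ is the unweighted $\ell^2$ norm. We write $\langle\cdot,\cdot\rangle$ for the complex inner product, antilinear in its first argument, and $(\cdot,\cdot)$ for its real part. Constants $C$ may depend on $c,\rho,r,\eta$, but never on $\varepsilon$ or the length.

## III. Single pendulum dynamics

### A. Period-1 background

For $q=1$, let $\psi_\infty=-\eta\mu+O(\eta^2)$ be the small root of $(1+i\eta)\psi-2|\psi|^2\psi+\eta\mu=0$, and put $\beta(t)=\operatorname{Re}(\psi_\infty e^{i\nu t})$. For $q=3$, put $\psi_\infty=0$ and $\beta(t)=(\eta\mu/18)\cos\omega t$.

**Lemma 1.** One pendulum has a $2\pi/\omega$-periodic solution $b(t)=4\varepsilon\beta(t)+O(\varepsilon^3)$.

*Proof.* Work with absolutely convergent Fourier series of period $2\pi/\omega$, and invert $\partial_t^2+\gamma_1\partial_t+1$.

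For $q=3$ the inverse is bounded, the residual of $4\varepsilon\beta$ is $O(\varepsilon^3)$, and the nonlinear terms have Lipschitz constant $O(\varepsilon^2)$.

For $q=1$ the inverse is at most $\varepsilon^{-2}$ on the first harmonic, where the residual is $O(\varepsilon^5)$. It is bounded on the other harmonics, where the residual is $O(\varepsilon^3)$. The Lipschitz constant is at most $C_0\eta^2\varepsilon^2+O(\varepsilon^4)$, with $C_0$ independent of $\eta$.

In both cases the contraction principle applies in a ball of radius $C\varepsilon^3$ about $4\varepsilon\beta$. ∎

The implicit function theorem also gives an unstable inverted solution $b_\pi=\pi+O(F)$ of period $2\pi/\omega$. It is the only $2\pi/\nu$-periodic solution in a fixed neighbourhood of $\pi$.

### B. Envelope equation

We keep the coupling in this subsection for later use. Substituting $\theta=b+4\varepsilon v$ into (1) gives

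$$\ddot v+\Gamma\dot v+\Omega^2v=\varepsilon^2\mathcal N(t,v),\qquad \mathcal N=\tfrac83v^3+A_q\beta v^2+B_q\beta^2v+O(\varepsilon^2),$$

with $(A_1,B_1)=(8,8)$ and $(A_3,B_3)=(72,136)$. The remainder vanishes at $v=0$ and is $O(\varepsilon^2)$ in $C^2$ for bounded $v$.

The variable $z=\Omega^{1/2}v-i\Omega^{-1/2}\dot v$ obeys the exact equation

$$\dot z=i\Omega z-\tfrac12\Gamma(z-\bar z)-i\varepsilon^2\Omega^{-1/2}\mathcal N(t,\Omega^{-1/2}\operatorname{Re}z). \tag{3}$$

Insert $z_n=e^{i\nu t}\varphi(hn,\tau)$ and collect the terms of order $\varepsilon^2e^{i\nu t}$. For $\psi=\psi_\infty+\varphi$ this gives

$$\psi_\tau=iG(\psi),\qquad G(\psi)=(1-\partial_x^2)\psi-2|\psi|^2\psi+i\eta\psi+\begin{cases}\eta\mu,&q=1,\\-\eta\mu\bar\psi^2-\frac{17}{81}\eta^2\mu^2\psi,&q=3.\end{cases} \tag{4}$$

### C. Response below threshold

**Theorem 1.** Let $r<1$, with $\eta$ and then $\varepsilon$ sufficiently small. For one pendulum the following hold modulo $2\pi$.

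(a) If $q=1$, every solution converges to $b$ or to the unstable solution $b_\pi$.

(b) If $q=3$, the only solutions with $\theta(t+6\pi/\omega)=\theta(t)$ are $b$ and $b_\pi$. Thus there is no period-3 oscillation.

*Proof.* **Small solutions.** Consider (4) without $\partial_x^2$. Its equilibria, with $I=|\psi|^2$, satisfy

$$I[(1-2I)^2+\eta^2]=\eta^2\mu^2\quad(q=1),$$

$$I[(1-\tfrac{17}{81}\eta^2\mu^2-2I)^2+\eta^2]=\eta^2\mu^2I^2\quad(q=3).$$

The first equation forces $I\le r^2/2$, and hence $I=O(\eta^2)$, where its left side is increasing. A nonzero root of the second needs both $I\ge1/(2r^2)$ and $(2I-1)^2/I\le\eta^2\mu^2$. This is impossible for small $\eta$. So $\psi_\infty$ is the only equilibrium, and it is a hyperbolic sink.

The planar system has the form $\psi_\tau=i\nabla\mathcal H-\eta\psi$, with $\mathcal H\sim-|\psi|^4/2$ at infinity. Orbits are bounded because $\mathcal H$ increases at large $|\psi|$. There are no cycles because the divergence is $-2\eta$. By the Poincaré–Bendixson theorem, the sink attracts every orbit.

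This system is the average of the equation for $e^{-i\nu t}z$. By the averaging theorem [16], true solutions follow it for bounded $\tau$, and a fixed neighbourhood of the sink is attracted to a single periodic solution, here $z=0$. Hence, for any fixed $C_1$ and small $\varepsilon$, every solution that enters the disc $|(\theta,\dot\theta)|\le C_1\varepsilon$ converges to $b$.

**Part (a).** The function $u=\theta-b_\pi+\pi$ satisfies $\ddot u+\gamma_1\dot u+\sin u=\mathcal R$, where $|\mathcal R|\le CF\operatorname{dist}(u,\pi+2\pi\mathbb Z)$. The energy $E=\dot u^2/2+1-\cos u$ obeys $\dot E=-\gamma_1\dot u^2+\mathcal R\dot u$.

Let $d_0$ and $d_\pi$ be the distances on the phase cylinder from $(u,\dot u)(t)$ to $(0,0)$ and $(\pi,0)$. Let $d$ be their minimum. If $d_0\ge\varepsilon$, then

$$\int_t^{t+1}\dot u^2\ge d^2/C.$$

Near the two points this follows by comparison with $\ddot u=-u$ and $\ddot u=u-\pi$, using $F\ll\varepsilon$. Elsewhere it follows by compactness, or directly at large velocities.

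The integral of $\mathcal R\dot u$ is $O(Fd^2)$ near the upper point and $O(Fd)$ elsewhere. Since $F=O(\varepsilon\gamma_1)$, a large $C_1$ gives

$$E(t+1)-E(t)\le-\gamma_1d^2/C\qquad\text{whenever }d_0\ge C_1\varepsilon.$$

If $d_0\ge C_1\varepsilon$ at all integer times, then $\sum d^2<\infty$, so $d_\pi\to0$. Otherwise the result on small solutions applies.

**Part (b).** Take such periodic solutions along a sequence $\varepsilon\to0$. Their first two derivatives are bounded, so a subsequence converges, modulo $2\pi$, to a $2\pi$-periodic solution of $\ddot\theta+\sin\theta=0$. All librations have period greater than $2\pi$, so the limit is $0$ or $\pi$. In the second case the solutions eventually equal $b_\pi$.

In the first case put $A=\max|\theta|$ and suppose $A/\varepsilon\to\infty$. The part of $\theta$ away from frequency $\nu$ is $O(A^3+F)=o(A)$, so the first harmonic has amplitude $A(1+o(1))$. In the first harmonic of (1), the cubic term has size $A^3/8+o(A^3)$. All other terms together are $O(\varepsilon^2A+FA^2+A^5)=o(A^3)$, a contradiction. Thus $A=O(\varepsilon)$, and so $\dot\theta=O(\varepsilon)$. The solution converges to $b$ and, being periodic, equals $b$. ∎

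## IV. Multi-pendulum dynamics

Put

$$r_*=\frac{2\sqrt2}{\pi}\approx0.900,\qquad N_0=8h^{-1}\log(1/\varepsilon).$$

By a *breather centred at $s$* we mean an exact solution of (1), of minimal period $2\pi q/\omega$, of the form

$$\theta_n(t)=b(t)+4\varepsilon\operatorname{Re}\big[\varphi(h(n-s))e^{i\nu t}\big]+\mathcal E_n(t),\qquad \sup_t\|\mathcal E(t)\|\le C\varepsilon^{5/2}. \tag{5}$$

Here $\varphi=e^{i\alpha}\operatorname{sech}x+O(\eta)$ is the profile of Lemma 2 below. On a ring, $n$ is the representative nearest to $s$. For $q=3$ the core has frequency $\omega/3$ and the background has frequency $\omega$. Distances between solutions refer to the $\ell^2$ norm of angles and velocities.

**Theorem 2.** Let $q\in\{1,3\}$, $c>0$, $\rho\ge0$ and $r>r_*$, with $c\ne3/4$ if $q=3$. For each sufficiently small $\eta$ there are $\varepsilon_0,\delta,\lambda,C>0$ such that the following hold for all $\varepsilon<\varepsilon_0$, $N\ge N_0$ and $N_0\le M\le\infty$.

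(a) The ring has on-site and off-site breathers, centred at $s=0$ and $s=\frac12$.

(b) The free chain has an edge breather, centred at $s=\frac12$. Every solution at initial distance $d\le\delta\varepsilon$ from it is at distance at most $Cd\,e^{-\lambda\varepsilon^2t}$ at time $t$.

(c) The free chain has a breather centred at $(N+1)/2$. It has the same stability under symmetric perturbations. All its Floquet multipliers, with at most one exception, have modulus at most $e^{-\lambda\varepsilon^2}$.

(d) On the ring, every solution starting within $\delta\varepsilon$ of the on-site breather converges to a breather. Either one of these limits is asymptotically stable, or they lie on a continuous curve of Lyapunov stable breathers.

For $r_*<r<1$ both theorems apply. **The chain then has stable period-1 breathers although one pendulum is monostable, and stable period-3 breathers although one pendulum has no period-3 oscillation.**

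### A. Envelope of the breather

For $q=1$ the next lemma is essentially due to Bengel [10]. We give a proof that also covers $q=3$.

**Lemma 2.** For $r>r_*$ and small $\eta$, Eq. (4) has an even stationary solution $\psi_\infty+\varphi$, with $\varphi=e^{i\alpha}\operatorname{sech}x+O(\eta)$ in $H^2$. The linearization $\mathcal L$ about it satisfies

$$\|e^{\tau\mathcal L}\xi-(\zeta,\xi)\varphi'\|_{L^2}\le Ce^{-\eta\tau}\|\xi\|_{L^2}\qquad(\tau\ge0), \tag{6}$$

where $\zeta$ is odd and $(\zeta,\varphi')=1$. The functions $\varphi$, $\zeta$ and all their derivatives are $O(e^{-|x|/2})$.

*Proof.* **Existence.** Write $G=G_0+\eta G_1+O(\eta^2)$, where $G_1(\psi)=i\psi+\sigma\mu\bar\psi^{q-1}$ and $\sigma=2-q$. The functions $Q_\alpha=e^{i\alpha}\operatorname{sech}x$ solve $G_0=0$. The operator $H_0=G_0'(Q_\alpha)$ is Fredholm of index zero from $\mathbb C\oplus H^2_{\rm even}$ to $\mathbb C\oplus L^2_{\rm even}$. Its kernel is spanned by $iQ_\alpha$, and its range is the kernel of $(iQ_\alpha,\cdot)$.

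Lyapunov–Schmidt reduction gives the equation $\mathcal M(\alpha)+O(\eta)=0$, with

$$\mathcal M(\alpha)=(iQ_\alpha,G_1(Q_\alpha))=2-\sigma\mu\sin(q\alpha)\int\operatorname{sech}^qx\,dx=2\Big(1-\sigma\frac r{r_*}\sin q\alpha\Big).$$

The integrals are $\pi$ and $\pi/2$, so the same $r_*$ appears for both resonances. For $r>r_*$ choose a zero with $\mathcal M'(\alpha)<0$. It continues to a solution $\psi=Q_\alpha+\eta\psi_1+O(\eta^2)$, with $H_0\psi_1=-G_1(Q_\alpha)$.

**The phase eigenvalue.** We have $\mathcal L=iH-\eta$, where $H=G'(\psi)-i\eta$ is self-adjoint for $(\cdot,\cdot)$ and $H-H_0=O(\eta)$. On even functions, $H_0$ has one negative eigenvalue and the simple eigenvalue $0$.

Differentiating $G_0(Q_\alpha)=0$ twice gives $G_0''[iQ_\alpha,iQ_\alpha]=-H_0\partial_\alpha^2Q_\alpha$. The trilinear form $(\cdot,G_0''[\cdot,\cdot])$ is symmetric. Hence

$$(iQ_\alpha,G_0''[\psi_1,iQ_\alpha]+G_1'\,iQ_\alpha)=(G_1,\partial^2_\alpha Q_\alpha)+(iQ_\alpha,G_1'\,iQ_\alpha)=\mathcal M'(\alpha).$$

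The zero eigenvalue therefore moves to $\eta\mathcal M'(\alpha)/2+O(\eta^2)<0$, and $H$ has two negative even directions.

**Decay.** We use the following facts about the cubic NLS soliton [17]. Zero is an isolated eigenvalue of $iH_0$, with two even and two odd generalized eigenfunctions. On the complementary spectral subspace, $(H_0\xi,\xi)$ is coercive in $H^1$.

Perturbing the spectral projection gives a splitting $E_{\rm even}\oplus E_{\rm odd}\oplus E_c$ invariant under $iH$. The first two summands are planes. The splitting is orthogonal for the conserved forms $(i\xi,\xi')$ and $(H\xi,\xi')$, and $H$ remains coercive on $E_c$. By the count of negative directions, $H$ is negative definite on $E_{\rm even}$.

Thus $e^{\tau iH}$ is bounded in $H^1$ on $E_{\rm even}\oplus E_c$. Conjugating by $iH$ gives a bound in $H^{-1}$, and interpolation gives one in $L^2$.

On the symplectic plane $E_{\rm odd}$, the operator $iH$ has trace zero. Translation invariance gives $iH\varphi'=\eta\varphi'$, so the eigenvalues of $\mathcal L$ there are $0$ and $-2\eta$. This proves (6), with $\mathcal L^*\zeta=0$. Spatial decay holds because the ordinary differential equations for $\varphi$ and $\zeta$ have exponents $\pm1+O(\eta)$ at infinity. ∎

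### B. Approximate lattice solution

Until Sec. IV D we work on a ring with $Mh\ge8\log(1/\varepsilon)$. Define the sampling operator $S=S_s$ by

$$(S\xi)_n=\sum_{n'\equiv n\ ({\rm mod}\ M)}\xi(h(n'-s)),$$

and put $Z_s=S_s\varphi$. All estimates in this subsection and the next are uniform in $M$ and $s$.

Each power $\Omega^p$ is a convolution with a real, even, exponentially decreasing kernel. Riemann sums and Taylor expansion give, uniformly on bounded sets of Schwartz functions,

$$\begin{aligned}
h(S\xi,S\xi')&=(\xi,\xi')+o(1),\\
\Omega^pS\xi&=S(\xi-\tfrac p2\varepsilon^2\partial_x^2\xi)+O(\varepsilon^4h^{-1/2}),\\
(S\xi)(S\xi')&=S(\xi\xi')+o(h^{-1/2}).
\end{aligned} \tag{7}$$

For functions that are $O(e^{-|x|/2})$, the last error is $O(e^{-Mh/4}h^{-1/2})=O(\varepsilon^2h^{-1/2})$.

**Lemma 3.** Fix $T$ and let $0\le\tau\le T+1$.

(i) The solution of (3) starting at $Z_s$ satisfies $\|z(t)-e^{i\nu t}Z_s\|\le C_T\varepsilon^{3/2}$.

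(ii) The first two derivatives of the flow are bounded by $C_T$ on a ball about $Z_s$ whose radius is independent of $\varepsilon$.

(iii) The derivative $D(t)$ of the flow at $Z_s$ satisfies $D(t)S\xi=e^{i\nu t}Se^{\tau\mathcal L}\xi+o(h^{-1/2})$, uniformly on bounded sets of Schwartz functions.

*Proof.* Insert $e^{i\nu t}Z_s$ into (3). By (7), the right side minus the left side is

$$\varepsilon^2\sum_{j\ne1}e^{ij\nu t}Sg_j+O(\varepsilon^4h^{-1/2}),$$

with finitely many Schwartz functions $g_j$. The term $j=1$ vanishes because $G(\psi)=0$. Adding the correction $\varepsilon^2\sum_{j\ne1}e^{ij\nu t}Sg_j/(i(j-1))$ leaves a residual $O(\varepsilon^4h^{-1/2})$.

The group $e^{i\Omega t}$ is unitary. On sets bounded in $\ell^\infty$, the other terms of (3) have first and second derivatives $O(\varepsilon^2)$ in $\ell^2$. Since $\|\cdot\|_\infty\le\|\cdot\|$, Gronwall's inequality gives (i) and (ii).

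The flow $e^{\tau\mathcal L}$ preserves the Schwartz class, because its potential terms are smooth with bounded derivatives. Apply the same correction procedure to $e^{i\nu t}Se^{\tau\mathcal L}\xi$ in the linearized equation. The residual is $o(\varepsilon^2h^{-1/2})$, which gives (iii). ∎

### C. Linear stability analysis

Lemma 3(iii) describes only smooth localized perturbations. We now control all perturbations. Put $e_s=h^{1/2}S_s\varphi'$ and $\zeta_s=(1+o(1))h^{1/2}S_s\zeta$, normalized so that $(\zeta_s,e_s)=1$. Then $\Pi_sw=(\zeta_s,w)e_s$ is a rank-one projection of uniformly bounded norm.

**Lemma 4.** For each $\kappa>0$ there is $T$ such that, for small $\varepsilon$,

$$\|D(t_*)-\Pi_s\|\le\kappa$$

whenever $t_*$ is a multiple of $2\pi/\nu$ with $T\le\varepsilon^2t_*/2\le T+1$.

*Proof.* The linearized equation is

$$\dot w=i\Omega w-\tfrac12\Gamma(w-\bar w)-\tfrac i2\varepsilon^2\Omega^{-1/2}W\Omega^{-1/2}(w+\bar w). \tag{8}$$

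By Lemma 3(i), at the cost of changing $D$ by $O(\varepsilon^{3/2})$, we may take the real potential to be

$$W=B_q\beta^2+\sum_{|j|\le2}e^{2ij\nu t}SW_j.$$

The $W_j$ are smooth and decay exponentially, and $W_{\pm2}=0$ if $q=1$.

Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For large $R$, let $X_1$ be the Fourier multiplier $\chi(k/(Rh))$, $|k|\le\pi$. Let $X_2$ be multiplication by the sequence $(\chi_n)=S[\chi(\cdot/R^2)]$. The operator $X=X_2X_1$ selects long waves near the breather. Below, constants do not depend on $R$, and $o(1)$ refers to $\varepsilon\to0$ at fixed $T$ and $R$. Take $\|w\|=1$.

**Step 1: $X$ almost commutes with the flow.** For a convolution $K$ and a multiplication operator $V$,

$$\|[K,V]\|\le\sup_n|V_{n+1}-V_n|\sum_l|lK_l|.$$

This gives $[X_1,W]=O(1/R)$, while $[X_2,\Omega^{-1/2}]$ and $[X_2,L]$ are $O(h)$. For the even kernel $K$ of $\Omega$ we use instead

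$$([\Omega,X_2]u)_n=\sum_lK_l(\chi_{n+l}-\chi_n)(u_{n+l}-u_n)+\frac{u_n}2\sum_lK_l(\chi_{n+l}-2\chi_n+\chi_{n-l}).$$

First differences of $X_1w$ have norm at most $2Rh$, so $[\Omega,X_2]X_1=O(h^2/R)$. The commutator of $X$ with the generator of (8) is therefore $O(\varepsilon^2(R^{-1}+h))$. Duhamel's formula gives

$$\|[X,D(t)]\|\le C_T/R+o(1). \tag{9}$$

**Step 2: the part $Xw$.** Let $\tilde w$ be the band-limited interpolant of $X_1w$. Then $Xw=h^{1/2}S\xi$, where

$$\xi(x)=h^{-1/2}\chi(x/R^2)\,\tilde w(s+x/h).$$

By Parseval's identity, $\|\xi\|_{L^2}\le1$ and $\xi$ lies in a bounded set of Schwartz functions depending only on $R$. Moreover $(\zeta,\xi)=(\zeta_s,Xw)+o(1)$ and $\|X^*\zeta_s-\zeta_s\|\le C/R$. Lemma 3(iii) and (6) now give

$$\|D(t_*)Xw-\Pi_sw\|\le Ce^{-\eta T}+C/R+o(1). \tag{10}$$

**Step 3: the part $(1-X)w$.** Put $w_1=D(t)(1-X)w$ and $w_2=D(t)w$. From (8),

$$\frac d{d\tau}\|w_1\|^2=-\frac2{\varepsilon^2}(w_1,\Gamma w_1)+\frac2{\varepsilon^2}(w_1,\Gamma\bar w_1)+2\operatorname{Im}\langle w_1,\Omega^{-1/2}W\Omega^{-1/2}\bar w_1\rangle. \tag{11}$$

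The first term is at most $-2\eta\|w_1\|^2$. Since $\beta^2=O(\eta^2)$, the uniform part of $W$ contributes at most $\eta\|w_1\|^2$ for small $\eta$. We show that the remaining terms have small integrals against $e^{\eta\tau}$.

Write $w_a=e^{i\Omega t}y_a$ for $a=1,2$. Both $y_a$ and $\partial_\tau y_a$ are bounded by $C_T$. For any operator family $\mathcal B(\tau)$, integration by parts gives

$$\Big|\int e^{\eta\tau}\langle y_1,\mathcal B\bar y_a\rangle\,d\tau\Big|\le C_T\sup_{\tau\le T+1}\Big\|\int_0^\tau\mathcal B\,d\tau'\Big\|. \tag{12}$$

For the second term of (11), take $\mathcal B=\varepsilon^{-2}\Gamma e^{-2i\Omega t}$. Its integral is $O(\varepsilon^2)$.

In the term containing $V=SW_j$, replace $\bar w_1$ by $(1-X_1)\bar w_2$. This costs $C_T/R+o(1)$, by (9) and the bound $\|V\Omega^{-1/2}(1-X_2)\|\le C/R+o(1)$. We may then apply (12) with

$$\mathcal B=e^{2ij\nu t}\,\Omega^{-1/2}e^{-i\Omega t}\,V\,e^{-i\Omega t}\Omega^{-1/2}(1-X_1).$$

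Let $\Omega(k)=(1+4c\sin^2(k/2))^{1/2}$ and $\hat V(p)=\sum_nV_ne^{-ipn}$. In the Fourier basis, the squared Hilbert–Schmidt norm of $\int_0^\tau\mathcal B$ is at most $M^{-1}\sum_p|\hat V(p)|^2J(p)$, where

$$J(p)=\frac1M\sum_{|k|\ge Rh}\min\Big(T+1,\frac{\varepsilon^2}{|\Theta|}\Big)^2,\qquad\Theta=\Omega(k+p)+\Omega(k)-2j\nu.$$

For $M=\infty$, read $M^{-1}\sum$ as $(2\pi)^{-1}\int$. Parseval's identity, applied to $V$ and its first differences, gives

$$M^{-1}\sum_p|\hat V(p)|^2\le C/h,\qquad M^{-1}\sum_pp^2|\hat V(p)|^2\le Ch. \tag{13}$$

If $j\le1$, then $\Theta\ge k^2/C$. Hence $J\le C(hR^{-3}+M^{-1})$, and the squared norm is at most $C(R^{-3}+(Mh)^{-1})$.

If $j=2$, then $q=3$ and resonances can occur. The only critical values of $\Omega(k)$ are $1$ and $\sqrt{1+4c}\ne2$, so $2\Omega(k)-4$ has at most two zeros, both simple. For $|p|\le p_0$ and small $\varepsilon$, the same holds for $\Theta$, with slopes bounded below. Thus $J\le C_T(\varepsilon^2+M^{-1})$ for such $p$. By (13), the range $|p|>p_0$ contributes at most $C_Th$. The squared norm is at most $C_T(h+(Mh)^{-1})$.

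Since $Mh\to\infty$ and $\|w_1(0)\|\le2$, integrating (11) yields

$$\|w_1(t_*)\|^2\le4e^{-\eta T}+C_T/R+o(1).$$

Combine this with (10). Choose $T$ large, then $R$ large, then $\varepsilon$ small. ∎

### D. On-site, off-site and edge breathers

Let $P$ be the map of (3) over one period $2\pi/\nu$. Fix a small $\kappa$, take $T$ from Lemma 4, and set $m=\lceil\nu T/(\pi\varepsilon^2)\rceil$ and $\Phi=P^m$. Lemmas 3 and 4 give a closed ball $B$ about $Z_s$, with radius independent of $\varepsilon$ and $M$, on which

$$\|\Phi(z)-\Phi(z')-\Pi_s(z-z')\|\le2\kappa\|z-z'\|,\qquad\|\Phi(Z_s)-Z_s\|\le C\varepsilon^{3/2}. \tag{14}$$

The same bounds hold for $P^{m+1}$.

*Proof of Theorem 2(a).* If $2s$ is an integer, the reflection $n\mapsto2s-n$ commutes with $P$ and fixes $Z_s$. Since $\zeta$ is odd, $\Pi_s$ vanishes on symmetric sequences. Thus $\Phi$ maps the symmetric part of $B$ into itself and contracts it by a factor at most $\frac12$. It has a unique fixed point there, $z_s=Z_s+O(\varepsilon^{3/2})$.

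The point $Pz_s$ is also symmetric and fixed by $\Phi$, and it lies in $B$ by Lemma 3. Hence $Pz_s=z_s$. Lemma 3 gives (5), and the nonzero first harmonic shows that the period is minimal. ∎

Iterating the contraction shows that symmetric perturbations in $B$ decay like $Ce^{-\lambda\varepsilon^2t}$. Distances in $(\theta,\dot\theta)$ are comparable to $\varepsilon$ times distances in $z$.

*Proof of (b).* Take $M=2N$ and $s=\frac12$. Symmetric states of this ring are exactly the even extensions of states of the free chain. Every perturbation of the free chain is therefore symmetric on the ring, and the preceding decay applies. ∎

*Proof of (c).* States of the free chain symmetric about $s=(N+1)/2$ are the symmetric states of the ring with $M=N$. This gives existence and symmetric stability.

Antisymmetric linear perturbations solve the linearized ring equation with the condition $w_{n+N}=-w_n$. The proof of Lemma 4 applies to such sequences with two changes. The images in $S\xi$ alternate in sign when $\xi$ is a perturbation, and the wavenumbers $k$ shift by $\pi/N$. The potentials and cutoffs stay periodic, and no estimate changes. So $D(t_*)$ is again within $\kappa$ of a bounded rank-one projection. For small $\kappa$ it has only one eigenvalue of modulus greater than $\frac12$. Taking $m$-th roots proves the claim. ∎

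### E. Breather stability without symmetry

*Proof of Theorem 2(d).* **An invariant order.** Take $s=0$ and $e=-e_0$. Use coordinates $z=z_0+ae+w$, with $w\in\ker\Pi_0$. For small $\kappa$, (14) says that differences in $B$ evolve under $\Phi$ according to

$$|\Delta a^+-\Delta a|+\|\Delta w^+\|\le\tfrac1{10}(|\Delta a|+\|\Delta w\|). \tag{15}$$

Let $\mathcal K=\{ae+w:a\ge\|w\|\}$, and write $z'\preceq z$ when $z-z'\in\mathcal K$. By (15), $\Phi$ preserves this order. For a difference outside $\pm\mathcal K$, it gives $\|\Delta w^+\|\le\|\Delta w\|/5$.

The lattice translates $z_j$ of $z_0$ are fixed points of $P$. Taylor expansion gives

$$Z_s-z_0=sh^{1/2}e+O((1+s^2)h^{3/2}), \tag{16}$$

and the same formula holds for $z_j-z_0$ with $s=j$. Take $j=\lfloor\delta_1h^{-1/2}\rfloor$, with $\delta_1$ small and fixed. The order interval

$$\mathcal I=\{z:z_{-j}\preceq z\preceq z_j\}$$

lies well inside $B$ and is invariant under $\Phi$ and $P^{m+1}$. It contains a ball about $z_0$ whose radius is independent of $\varepsilon$ and $M$.

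**Convergence.** Consider successive differences along a $\Phi$-orbit in $\mathcal I$. If one lies in $\mathcal K$ or $-\mathcal K$, all later ones lie in the same cone. Then $a$ is monotone and bounded, and $\|\Delta w\|\le|\Delta a|$, so the differences are summable. Otherwise they decrease geometrically. In both cases the orbit converges to a fixed point $z$ of $\Phi$.

The same reasoning applies to $P^{m+1}$. The orbit of $z$ under that map is both periodic and convergent, hence constant. Therefore $Pz=z$.

By (16), some $Z_s$ in $B$ has the same coordinate $a$ as $z$. Then (14) and Lemma 3(i) give $\|z-Z_s\|\le2\kappa\|z-Z_s\|+C\varepsilon^{3/2}$. So $z$ is a breather of the form (5). Lemma 3(ii) extends the convergence to continuous time.

**A stable breather.** For each $|a|\le2\delta_1$, the $w$-component of $\Phi$ is a contraction of the ball $\|w\|\le2\delta_1$. Its fixed point $w(a)$ is real analytic, since the flow is, and has Lipschitz constant at most $1/9$. The curve $Y(a)=z_0+ae+w(a)$ is therefore increasing, and

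$$\Phi(Y(a))=Y(a)+g(a)e$$

for an analytic function $g$. Reflection symmetry makes $g$ odd. Every fixed point in $\mathcal I$ is some $Y(a)$ with $g(a)=0$. As $\ell\downarrow0$, the order intervals between $Y(a-\ell)$ and $Y(a+\ell)$ form a neighbourhood basis of $Y(a)$.

If $g\equiv0$, these intervals are invariant, so every breather on the curve is Lyapunov stable.

Otherwise the zeros of $g$ are isolated, and it suffices to find one at which $g$ changes from positive to negative. The small order intervals around such a point are invariant and contain no other fixed point, so it is asymptotically stable.

If $g<0$ immediately to the right of $0$, then $0$ is such a zero. Suppose instead that $g(a)>0$ for small $a>0$. Let $U$ be the shift taking $z_0$ to $z_1$, and put $y=UY(-a)$. By (16), $Y(a)\preceq y$ when $a$ is small. Since $Ue-e=O(h)$,

$$\Phi(y)-y=-g(a)Ue\in-\operatorname{int}\mathcal K.$$

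The orbit of $y$ thus decreases, and it stays above $Y(a)$ because $Y(a)\preceq\Phi(Y(a))$. Its limit is a fixed point $Y(a_*)$, with $a_*>a$ and $y-Y(a_*)\in\operatorname{int}\mathcal K$.

For $a'$ slightly larger than $a_*$ we still have $Y(a')\preceq y$, and $g(a')\ne0$. If $g(a')>0$, then

$$Y(a')\preceq\Phi^n(Y(a'))\preceq\Phi^n(y)\to Y(a_*),$$

which is impossible. Hence $g(a')<0<g(a)$, and the required zero lies between $a$ and $a'$. ∎

## V. Conclusions

We have proved that the shaken pendulum chain supports stable period-1 and mixed-frequency breathers without assuming weak coupling. In the regime (2), lengthening the chain does not degrade the stability of edge breathers, and stable bulk breathers exist on all long rings and on the infinite chain. For $2\sqrt2/\pi<f/f_q<1$, the oscillation in the core has no counterpart in one pendulum. The reason is visible in $\mathcal M$. At a given frequency, a sech profile can draw more work from the drive per unit of dissipation than a uniform oscillation, by the factor $\pi/(2\sqrt2)$.

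The results are asymptotic, and we have not estimated how small $\eta$ and $\varepsilon$ must be. They cover the coupling and damping ratio of [2], but not its particular values $f=0.06$ and $\gamma_1=0.01$, so they do not contradict its computations. We have not determined at which lattice position the stable bulk breather sits, nor the remaining multiplier in Theorem 2(c). Both require the pinning force itself. The band-edge resonance $c=3/4$ and the subharmonics $q\ge5$ also remain open.
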